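# A minimal gradient norm for the scale-invariant Caffarelli–Kohn–Nirenberg inequality in a ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ioku proved a scale-invariant Caffarelli–Kohn–Nirenberg (CKN) inequality in a ball. For subcritical exponents in the whole symmetry range, including the Felli–Schneider threshold, we replace the length of his gradient by a strictly smaller norm of its radial and tangential parts. The constant, its attainment and the scale invariance are preserved. The norm is minimal among those that work for all integrability exponents. We deduce an explicit remainder term, an explicit lower bound for the best constant when symmetry breaks, and gradient stability with the optimal exponent, which is $\max\{4,p\}$ at the threshold. All results also hold on $\mathbb R^n$.

## 1. Introduction

Let $n\ge2$, $1<p<q<\infty$, $h>0$ and $0<R\le\infty$. Put $p'=p/(p-1)$ and
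$$\frac1N=\frac1p-\frac1q,\qquad \gamma=hp',\qquad w(x)=1-(|x|/R)^\gamma .$$
Write $\nabla u=\nabla_ru+\nabla_Su$ for the radial and tangential parts of the gradient. Let $Lu=\nabla_ru+w^{-1}\nabla_Su$ and $d\nu=|x|^{(h+1)p-n}dx$ on $B_R$. Set
$$\mathcal E(u)=\|Lu\|_{L^p(\nu)},\qquad \mathcal Q(u)=\Big(\int_{B_R}\frac{|x|^{hq-n}|u|^q}{w^{1+q/p'}}\,dx\Big)^{1/q}.$$
Let $\mathcal D$ be the completion of $C_c^\infty(B_R\setminus\{0\})$ under $\mathcal E$. It contains $C_c^\infty(B_R)$.

The main theorem of Ioku [I] states that, for $N\ge n$ and $h<n-1$,
$$S\,\mathcal Q(u)\le \mathcal E(u),\tag{1}$$
where the best constant $S$ is that of the CKN inequality on $\mathbb R^n$ (the case $R=\infty$). His exponents $\theta,\sigma$ are our $p,q$. The inequality is invariant under
$$u\mapsto t^{-1/p'}u(x_t),\qquad x_t=\big(t|x|^{-\gamma}+(1-t)R^{-\gamma}\big)^{-1/\gamma}\frac{x}{|x|}.\tag{2}$$

We assume **$N>n$** throughout. This leaves out only the two classical endpoints of Ioku's range, the Sobolev case $N=n$ and the Hardy case $q=p$. Put
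$$A=\frac{hp}{N-p},\qquad \lambda=A\sqrt{\frac{N-1}{n-1}} .$$
By Bliss's inequality [B], the best constant in (1) among radial functions is
$$S_{\rm rad}=|\mathbb S^{n-1}|^{1/N}A^{1-1/N}K_p,\qquad K_p=N^{1/p}\Big(\frac{N-p}{p-1}\Big)^{1/p'}\Big[\frac1{p'}\mathrm B\Big(\frac Np,\frac N{p'}\Big)\Big]^{1/N}.$$
It is attained on
$$\mathcal M=\Big\{c_1\big[1+c_2(|x|^{-\gamma}-R^{-\gamma})^{-p/(N-p)}\big]^{1-N/p}:\ c_1\in\mathbb R,\ c_2>0\Big\}.$$

### Previous results

Ioku's transformation was developed further in [S, ST, HT]. Since (1) is equivalent to the CKN inequality, the strongest known results about it come from $\mathbb R^n$.

* If $\lambda>1$, then $S<S_{\rm rad}$. This is due to Felli–Schneider [FS] for $p=2$ and to Caldiroli–Musina [CM] in general.
* If $\lambda\le1$, then $S=S_{\rm rad}$. Dolbeault–Esteban–Loss [DEL] proved this for $p=2$. Fan–Li–Zhang [FLZ] recently proved it for $1<p<n$. They establish a weighted isoperimetric inequality conjectured in [ABCMP], and use a theorem of McGillivray when $n=2$.
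* For $p=2$, gradient stability holds with exponent $2$ if $\lambda<1$ (Wei–Wu [WW]) and with exponent $4$ if $\lambda=1$ (Frank–Peteranderl [FP]). Li–Wei [LW] found the dimensional order of the constants.
* For $1<p<n$ and $h\le(n-p)/p$, a range strictly below the threshold, gradient stability holds with exponent $\max\{2,p\}$. This is due to Deng–Tian [DT], following Figalli–Zhang [FZ]; see also Zhou–Zou [ZZ].

### New results

The first two items determine the best *quadratic* norm of $(|\nabla_ru|,|\nabla_Su|/w)$ compatible with $S_{\rm rad}$. We show that this norm can be lowered further, and we lower it to a minimal one. Define
$$\varepsilon=\frac{(N-n)\big((n-1)N-2\big)}{2(N-1)(n+1)^2}>0,\qquad \eta=\frac{\varepsilon}{2+8\varepsilon}.$$

**Theorem 1.** *The norm $\mathcal N$ on $\mathbb R^2$ constructed in Section 3 depends only on $n$ and $N$, and has the following properties.*

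**(a)** *For all $1<p<N$, $h>0$, $0<R\le\infty$ and $u\in\mathcal D$,*
$$S_{\rm rad}\,\mathcal Q(u)\le\Big(\int_{B_R}\mathcal N\Big(|\nabla_ru|,\ \frac{\lambda|\nabla_Su|}{w}\Big)^p d\nu\Big)^{1/p}.\tag{3}$$
*This inequality is invariant under (2), and equality holds on $\mathcal M$.*

**(b)** *We have $\mathcal N(1,Y)=\sqrt{1+Y^2}-\frac\varepsilon2Y^4+O(Y^6)$ as $Y\to0$. For all $(X,Y)\neq0$,*
$$\mathcal N(X,Y)\le\max_{a^2+\beta^2+\varepsilon\beta^4\le1}(aX+\beta Y)\le\sqrt{X^2+Y^2}\,\Big(1-\frac{\eta\,Y^4}{(X^2+Y^2)^2}\Big).\tag{4}$$

**(c)** *Let $\widetilde{\mathcal N}$ be a norm with $\widetilde{\mathcal N}(1,Y)\le\mathcal N(1,Y)$ on an interval $[0,Y_0]$, $Y_0>0$, with strict inequality at some point of it. Then, for fixed $n$ and $N$, inequality (3) fails for $\widetilde{\mathcal N}$ whenever $p$ is close enough to $1$.*

Thus no smaller norm works for all $p$, and $\varepsilon$ cannot be increased. For $\lambda\le1$, the integrand in (3) is strictly smaller than Ioku's wherever $\nabla_Su\ne0$. At $\lambda=1$, inequality (3) strengthens the threshold inequalities of [DEL] and [FLZ]. The gain can be large: $\mathcal N(0,1)\le\varepsilon^{-1/4}$, which tends to $0$ as $N\to\infty$.

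We do not claim that $\mathcal N$ is minimal for a single fixed $p>1$. The powers in the next two results, however, are optimal for each fixed $p$.

**Corollary 2.** *Let $s=|\nabla_Su|/(w|Lu|)$, with $s=0$ where $Lu=0$. If $\lambda\le1$, then*
$$\mathcal E(u)^p-S_{\rm rad}^p\mathcal Q(u)^p\ge\int_{B_R}\max\Big\{\frac{1-\lambda^2}2s^2,\ \eta s^4\Big\}|Lu|^p\,d\nu.\tag{5}$$
*If $\lambda>1$, then*
$$S\ge S_{\rm rad}\Big(1+\frac{(\lambda^2-1)^2}{4\varepsilon}\Big)^{-1/2}.\tag{6}$$
*The power $s^2$ for $\lambda<1$ and the power $s^4$ for $\lambda=1$ cannot be lowered. Moreover $1-S/S_{\rm rad}\asymp(\lambda-1)^2$ as $\lambda\downarrow1$ with $n,N,p$ fixed.*

**Theorem 3.** *Let $1<p<n$ and $\lambda\le1$. Put $\alpha=\max\{2,p\}$ if $\lambda<1$, and $\alpha=\max\{4,p\}$ if $\lambda=1$. There is $c=c(n,N,p,\lambda)>0$ such that*
$$1-\frac{S_{\rm rad}\mathcal Q(u)}{\mathcal E(u)}\ge c\inf_{U\in\mathcal M}\Big(\frac{\mathcal E(u-U)}{\mathcal E(u)}\Big)^\alpha\qquad(0\ne u\in\mathcal D).$$
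*The exponent $\alpha$ is optimal.*

Theorem 3 extends the stability results above to the full symmetry range for $p\neq2$.

The proof of Theorem 1 does not use [DEL] or [FLZ]. Its core is a calibration, modelled on the classical proof of the isoperimetric inequality for bodies of revolution inscribed in a cylinder (compare Ritoré [R]). The reductions by spherical slicing and rearrangement are standard, and are also used in [ABCMP, FLZ].

## 2. Reduction to a cone

From now on,
$$m=n-1,\qquad M=N-1,\qquad k=N-n>0,\qquad \kappa=M/m>1.$$
On $\mathcal C=(0,\infty)\times\mathbb S^m$ let $d\mu=r^M\,dr\,d\omega$, where $d\omega$ is the uniform probability measure. Unmarked Lebesgue norms refer to $\mu$. Put
$$Tf=\sqrt\kappa\,r^{-1}\nabla_\omega f,\qquad Df=(f_r,\lambda^{-1}Tf).$$

We combine Ioku's transformation with a power map. Set $f(r,\omega)=u(x)$, where
$$\omega=x/|x|,\qquad r^{-(N-p)/(p-1)}=|x|^{-\gamma}-R^{-\gamma}.$$
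Then $dr/r=(A/w)\,d|x|/|x|$, so
$$\big(\partial_{|x|}u,\ \lambda\nabla_Su/w\big)=\frac{Ar}{w|x|}(f_r,Tf).$$
Substitution gives
$$\mathcal Q(u)^q=|\mathbb S^m|A^{-1}\|f\|_q^q,\qquad \mathcal E(u)^p=|\mathbb S^m|A^{p-1}\|Df\|_p^p.$$
In the same way, (3) becomes
$$K_p\|f\|_q\le\big\|\mathcal N(f_r,|Tf|)\big\|_p.\tag{7}$$

The scaling (2) becomes $f\mapsto t^{(N-p)/p}f(tr,\omega)$, with a new parameter $t$, and this preserves both sides of (7). The family $\mathcal M$ becomes the multiples and dilates of $U_0(r)=(1+r^{p'})^{1-N/p}$. Bliss's inequality reads $K_p\|f\|_q\le\|f'\|_p$ for radial $f$, with equality on $\mathcal M$.

## 3. The norm

Consider the following system for functions $\sigma(b),\tau(b)$, where a dot denotes $b\,\frac d{db}$:
$$\dot\tau=k\sigma-n\tau,\qquad (1+\tau^2)\,\dot\sigma=\sigma\big[1+(\sigma+\tau)^2+(\sigma+2\tau)(k\sigma-n\tau)\big].\tag{8}$$
The vector field is odd and analytic, and the origin is a saddle with eigenvalues $1$ and $-n$. Its unstable manifold gives a unique solution, odd and analytic near $b=0$, with
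$$\sigma=\frac b\kappa+O(b^3),\qquad \tau=\frac{\ell b}\kappa+O(b^3),\qquad \ell:=\frac k{n+1}.$$
Let $[0,b_*)$ be its maximal interval of existence.

For small $b>0$, the quantities $\sigma,\tau,\dot\tau$ are positive. While they are nonnegative, $\dot\sigma\ge\sigma$. At a first zero of $\dot\tau$ we would have $\ddot\tau=k\dot\sigma>0$, which is impossible. Hence $\sigma$ and $\tau$ are increasing. Using also $(b^n\tau)'=kb^m\sigma$, we get
$$\sigma\ge b/\kappa,\qquad \ell b/\kappa\le\tau\le k\sigma/n.\tag{9}$$

Define $a(b)>0$ by
$$Ma=b\Big[(m-1)\tau+\frac{m(1+\tau^2)}\sigma\Big].\tag{10}$$
Then $a(0)=1$. If $z$ denotes the bracket, (8) gives $\dot z=-\dot\tau-\frac m\sigma[1+(\sigma+\tau)^2]$. Hence $z+\dot z=-M\sigma$, that is,
$$a'(b)=-\sigma(b).\tag{11}$$

Since $a>0$, (9) and (11) force $b_*<\infty$. By maximality and (9), $\sigma\to\infty$ as $b\uparrow b_*$. On the other hand,
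$$b^n\tau(b)=-k\int_0^bt^ma'(t)\,dt,\tag{12}$$
so $\tau$ has a finite limit $\tau_*$. By (10), the limit $a_*=a(b_*-)$ satisfies $Ma_*=(m-1)b_*\tau_*$.

Put $a_-=-b_*/\kappa$, and define a concave function $\psi$ on $[a_-,1]$ by
$$\psi(a)=\sqrt{b_*^2-\kappa^2a^2}\ \text{ on }[a_-,0],\qquad \psi=b_*\ \text{ on }[0,a_*],\qquad \psi(a(b))=b.$$
It vanishes like a square root at both endpoints, so $1/\psi$ is integrable. Set
$$F(X,Y)=\max_{a_-\le a\le1}\big(aX+\psi(a)|Y|\big),\qquad \mathcal N(X,Y)=F\big(|X|,Y/\sqrt\kappa\big).$$
The function $F$ is nonnegative, sublinear and nondecreasing in $|Y|$. The function $\mathcal N$ is the support function of the symmetric convex body
$$\mathcal K=\{(a,\beta):|a|\le1,\ \sqrt\kappa\,|\beta|\le\psi(|a|)\}.$$
So $\mathcal N$ is a norm, and $\mathcal N(1,0)=1$. By (11),
$$F(1,\sigma(b))=a(b)+b\sigma(b),\qquad F_Y(1,\sigma(b))=b.\tag{13}$$

**Proof of Theorem 1(b).** A computation gives $2M\varepsilon=(m-1)\ell+m\ell^2$. By (9)–(11),
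$$\frac d{db}\Big(a^2+\frac{b^2}\kappa\Big)=-\frac{2b}M\big[(m-1)\sigma\tau+m\tau^2\big]\le-\frac{4\varepsilon b^3}{\kappa^2}.$$
Hence $a^2+\beta^2+\varepsilon\beta^4\le1$ on $\mathcal K$, which is the first inequality in (4). In particular $b_*<\sqrt\kappa$.

For the second inequality, take nonnegative $X,Y,a,\beta$ with $X^2+Y^2=1$ and $a^2+\beta^2+\varepsilon\beta^4\le1$. Then
$$2(1-aX-\beta Y)\ge(\beta-Y)^2+\varepsilon\beta^4\ge\tfrac14(\beta^2-Y^2)^2+\varepsilon\beta^4\ge2\eta Y^4.$$

Finally, with $Y=\sqrt\kappa\sigma$, (10) and (13) give
$$\frac d{dY}\log\mathcal N(1,Y)=\frac Y{1+Y^2+\tau^2+\frac{m-1}m\sigma\tau}=\frac Y{1+Y^2}-2\varepsilon Y^3+O(Y^5).$$
Integration gives the expansion. ∎

We also record that
$$F(X,Y)\le\mathcal N(X,\sqrt\kappa Y)\ \text{ for all }X,Y,\qquad F(X,Y)=b_*\sqrt{X^2/\kappa^2+Y^2}\ \text{ for }X\le0.\tag{14}$$
The second statement is immediate. For the first, (10) gives $-\psi\psi'\le\kappa a$ on $(0,1)$. Thus $\psi(a)^2\ge b_*^2-\kappa a^2$, and so $\psi(a)\ge\psi(-a)$ for $0\le a\le|a_-|<1$.

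## 4. The calibration

If a cap of radius $\theta\in(0,\pi)$ in $\mathbb S^m$ has normalized measure $v$, let $I(v)=dv/d\theta$ be its normalized perimeter. Then $I'(v)=(m-1)\cot\theta$. Set $I(0)=I(1)=0$.

**Proposition 4.** *For $v\in C^1_c((0,\infty);[0,1])$ let*
$$\mathcal P(v)=\int_0^\infty r^{M-1}F\big(-rv',I(v)\big)\,dr,\qquad \mathcal V(v)=\int_0^\infty r^Mv\,dr.$$
*Then $\mathcal P(v)\ge(N\mathcal V(v))^{M/N}$.*

To prove this, define
$$\Delta(a)=k\psi(a)^{-m}\int_a^1\psi^m\quad(0\le a<1),\qquad \Delta(a)=0\quad(a<0).$$
Then $0\le\Delta\le k(1-a)$, and $\Delta(a(b))=b\tau(b)$ by (12). On $(0,1)$ we have
$$k\psi+\psi\Delta'+m\Delta\psi'=0.\tag{15}$$

For $r>0$ and $a_-<a<1$, let $V(r,a)\in(0,1)$ be the measure of the cap whose radius has cotangent
$$Z(r,a)=\frac{M(r-a)-\Delta(a)}{m\psi(a)}.$$
The function $V(r,\cdot)$ is continuous except for an upward jump at $a=0$. It tends to $0$ as $a\to a_-$. As $a\to1$, it tends to $1$ if $r<1$ and to $0$ if $r>1$. Its *completed graph* is the closure of its graph together with the vertical segment filling the jump.

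Let $G(r,a)=\int_a^1V(r,t)\,dt$. Since $dV=-I(V)\,dZ/(1+Z^2)$, we have $|V_r|\le C/\psi$. Hence $G$ and $G_r$ are continuous on $(0,\infty)\times[a_-,1]$. Put
$$H(r,a,v)=\psi(a)I(v)-M(r-a)v+MG(r,a)+rG_r(r,a).$$

**Lemma 5.**

1. *Each set $J(r,v)=\{a:V(r,a)>v\}$ is an interval, possibly empty.*
2. *If $r\ne1$ and $(a,v)$ lies on the completed graph of $V(r,\cdot)$, then $H(r,a,v)\ge M(1-r)_+$.*

*Proof.* (1) We may assume $0<v<1$. Let $c$ be the cotangent of the radius of the cap of measure $v$. Then $J(r,v)=\{y>Mr\}$, where $y(a)=Ma+\Delta(a)+mc\psi(a)$.

By (15), $y'=m$ on $(0,a_*)$ and $y'=\frac m\sigma(\sigma+\tau-c)$ on $(a_*,1)$. Since $\sigma+\tau$ decreases as $a$ increases, $y'$ can change sign on $(0,1)$ only from positive to negative. If $c\ge0$, then $y$ increases on $(a_-,0)$ and jumps upward at $0$. If $c<0$, then $y<0$ on $(a_-,0)$. In both cases $\{y>Mr\}$ is an interval.

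(2) Let $H_0(a)=H(r,a,V(r,a))$. Using $M(r-a)=m\psi Z+\Delta$ and $I'(V)=(m-1)Z$, we find for $a\ne0,a_*$ that
$$H_0'=\frac{I(V)}{1+Z^2}\Big[\psi'(1+Z^2)+(\psi Z+\Delta)Z_a+rZ_r\Big].$$
Here $m\psi Z_a=-M-\Delta'-m\psi'Z$ and $m\psi\,rZ_r=m\psi Z+Ma+\Delta$. So $m\psi$ times the bracket equals
$$\Xi=m\psi\psi'+Ma-\Delta(M-1+\Delta')-Z\,(k\psi+\psi\Delta'+m\Delta\psi').$$
For $a>0$, (15) reduces this to
$$\Xi=m\psi\psi'\big(1+\Delta^2/\psi^2\big)+Ma-(m-1)\Delta.$$
There are three ranges.

* On $(a_*,1)$ we have $\psi=b$, $\psi'=-1/\sigma$ and $\Delta=b\tau$. So $\Xi=0$ by (10).
* On $(0,a_*)$ we have $\Xi=Ma-(m-1)\Delta$. This is increasing and vanishes at $a_*$, so $\Xi\le0$.
* On $(a_-,0)$ we have $\Xi=-m\kappa^2a+Ma-k\kappa(r-a)=-k\kappa r<0$.

On the vertical segment at $a=0$, the cotangent of the cap radius is at most $\kappa r/b_*$. Hence $H_v\le(m-1)\kappa r-Mr<0$ there.

Thus $H$ is nonincreasing along the completed graph as $a$ runs from $a_-$ to $1$. It is continuous at the two ends, because $\psi$ vanishes there and $I$ is bounded. Its final value is $M(1-r)_+$. ∎

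**Proof of Proposition 4.** Call $v$ *admissible* if $J(r,v(r))\ne\emptyset$ for every $r\ge1$. We first show that for admissible $v$ and any $r_0\ge1$,
$$\mathcal P(v)-M\mathcal V(v)\ge\frac1N-r_0^M\int_{a_-}^1\big(V(r_0,a)-v(r_0)\big)_+\,da.\tag{16}$$

Let $a_1(r)\le a_2(r)$ be the endpoints of $J(r,v(r))$. This interval is empty only if $r<1$ and $v(r)=1$; in that case put $a_1=a_2=1$. The point $(a_1(r),v(r))$ lies on the completed graph for $r\ne1$. So does $(a_2(r),v(r))$ for $r>1$. Define
$$\Lambda(r,a)=r^M\big(av(r)+G(r,a)\big),\qquad \Phi_i(r)=\Lambda(r,a_i(r)).$$
Since $\Lambda_a=r^M(v-V)$, the function $\Lambda(r,\cdot)$ decreases on $[a_1,a_2]$ and is nondecreasing on each side of that interval.

For $r<1$ we have $a_2=1$, so $\Phi_1=\max_a\Lambda$. Given $\bar r\ge1$, fix $\bar a\in J(\bar r,v(\bar r))$. For $r$ near $\bar r$ we still have $\bar a\in J(r,v(r))$, and therefore
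$$\Phi_1=\max_{a\le\bar a}\Lambda,\qquad \Phi_2=\min_{a\ge\bar a}\Lambda.$$
These are extrema over fixed compact sets, and $\Lambda_r$ is continuous. So $\Phi_1$ is locally Lipschitz on $(0,\infty)$, $\Phi_2$ is locally Lipschitz on $[1,\infty)$, and $\Phi_i'(r)=\Lambda_r(r,a_i(r))$ almost everywhere on these intervals.

By definition, $F(-rv',I(v))\ge-a_irv'+\psi(a_i)I(v)$. Lemma 5 now gives, almost everywhere on the same intervals,
$$r^{M-1}F(-rv',I(v))-Mr^Mv+\Phi_i'\ \ge\ r^{M-1}H(r,a_i,v)\ \ge\ Mr^{M-1}(1-r)_+.$$
Integrate with $i=1$ over $(0,r_0)$ and with $i=2$ over $(r_0,\infty)$. The right side has total integral $1/N$. We have $\Phi_1(0+)=0$, and $\Phi_2(r)=\Lambda(r,1)=0$ for large $r$. Finally,
$$\Phi_1(r_0)-\Phi_2(r_0)=r_0^M\int\big(V(r_0,a)-v(r_0)\big)_+\,da.$$
This proves (16).

Now let $v\not\equiv0$ be arbitrary, and put $v_t(r)=v(r/t)$. For small $t$, the function $v_t$ vanishes on $[1,\infty)$ and is admissible. For large $t$ it is not admissible, because $\sup_aV(r,a)\to0$ as $r\to\infty$. Let $t_0>0$ be the infimum of the inadmissible $t$.

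Choose $t_j\to t_0$ and $r_j\ge1$ such that $v_{t_j}(r_j)\ge V(r_j,a)$ for all $a$. The $r_j$ are bounded, since $V>0$ and $v$ has compact support. A limit point $r_0\geq 1$ satisfies $v_{t_0}(r_0)\ge V(r_0,a)$ for all $a$.

Apply (16) to $v_t$ with this $r_0$, and let $t\uparrow t_0$. Since $\mathcal P(v_t)=t^M\mathcal P(v)$ and $\mathcal V(v_t)=t^N\mathcal V(v)$, the arithmetic–geometric mean inequality yields
$$t_0^M\mathcal P(v)\ge\frac MN\,Nt_0^N\mathcal V(v)+\frac1N\ge t_0^M\big(N\mathcal V(v)\big)^{M/N}.\qquad∎$$

## 5. Proof of Theorem 1(a) and of (5), (6)

**Isoperimetry.** Identify $\mathcal C$ with the cylinder $\mathbb R\times\mathbb S^m$ through $t=\log r$. For a smooth open set $E\Subset\mathcal C$, let $(\mathbf n_t,\mathbf n_\omega)$ be its outer unit normal in the cylinder. Let $d\mathcal A$ be the area on $\partial E$ divided by $|\mathbb S^m|$. We claim that
$$P(E):=\int_{\partial E}e^{Mt}F(\mathbf n_t,|\mathbf n_\omega|)\,d\mathcal A\ \ge\ (N\mu(E))^{M/N}.\tag{17}$$

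Let $v(t)$ be the normalized measure of the slice of $E$ at $t$. By the divergence theorem, the projection of $\mathbf n_t\,d\mathcal A$ to the $t$-axis is the measure $-\partial_tv$. By the coarea formula and the isoperimetric inequality on $\mathbb S^m$, the projection of $|\mathbf n_\omega|\,d\mathcal A$ is at least $I(v)\,dt$. Let $j_\delta\ge0$ be a standard mollifier supported in $[-\delta,\delta]$. Sublinearity and monotonicity of $F$ give
$$\int e^{Mt}F\big(-\partial_t(v*j_\delta),\ I(v)*j_\delta\big)\,dt\le e^{M\delta}P(E).$$

As $\delta\to0$, the difference $I(v*j_\delta)-I(v)*j_\delta$ tends to $0$ boundedly and almost everywhere. This is also true for $m=1$, where $I$ jumps at $0$ and $1$: by Sard's theorem, $v$ is constant near almost every $t$ with $v(t)\in\{0,1\}$. Applying Proposition 4 to $v*j_\delta$ and letting $\delta\to0$ proves (17).

**Rearrangement.** By density it suffices to prove (7) for $f\in C_c^\infty(\mathcal C)$. Put
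$$g=|f|,\qquad F[g]=F(-g_r,|\nabla_\omega g|/r).$$
Let $g^*(r)$ be the radial nonincreasing rearrangement of $g$ with respect to $\mu$. There is a measure-preserving map $\rho:(\mathcal C,\mu)\to((0,\infty),r^Mdr)$ with $g=g^*\circ\rho$ almost everywhere. To obtain one, order the points by decreasing $g$ and break ties by increasing $r$.

For $0<r_1<r_2$, (17) and the coarea formula give
$$r_1^M\big(g^*(r_1)-g^*(r_2)\big)\le\int_{g^*(r_2)}^{g^*(r_1)}P(\{g>l\})\,dl\le\int_{\{r_1<\rho<r_2\}}F[g]\,d\mu.$$
So $g^*$ is Lipschitz, and the measure $|(g^*)'|r^Mdr$ is dominated by the image of $F[g]\,d\mu$ under $\rho$. Hence $\phi=|(g^*)'|\circ\rho$ satisfies
$$\int\phi^p\,d\mu\le\int\phi^{p-1}F[g]\,d\mu.\tag{18}$$
Bliss's inequality, Hölder's inequality and (14) now give
$$K_p\|f\|_q\le\|(g^*)'\|_p=\|\phi\|_p\le\|F[g]\|_p\le\|\mathcal N(f_r,|Tf|)\|_p.\tag{19}$$
This is (7). Invariance and equality on $\mathcal M$ follow from Section 2 and $\mathcal N(1,0)=1$. ∎

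**Proof of (5) and (6).** Let $X=|\nabla_ru|$ and $Y=|\nabla_Su|/w$. If $\lambda\le1$, then (4) gives both
$$\mathcal N(X,\lambda Y)\le\mathcal N(X,Y)\le(1-\eta s^4)|Lu|$$
and
$$\mathcal N(X,\lambda Y)\le\sqrt{X^2+\lambda^2Y^2}\le\Big(1-\frac{1-\lambda^2}2s^2\Big)|Lu|.$$
Since $(1-z)^p\le1-z$ on $[0,1]$, (3) implies (5).

If $\lambda>1$, then (4) and the Cauchy–Schwarz inequality give
$$\mathcal N(X,\lambda Y)^2\le|Lu|^2\max_\beta\big(1+(\lambda^2-1)\beta^2-\varepsilon\beta^4\big)=|Lu|^2\Big(1+\frac{(\lambda^2-1)^2}{4\varepsilon}\Big).$$
So (3) implies (6). ∎

## 6. Minimality: proof of Theorem 1(c)

We construct nonradial star-shaped sets with the same $F$-perimeter and volume as the unit ball.

Fix $b_0\in(0,b_*)$, and define $\theta_0\in(0,\pi)$ by $\cot\theta_0=-\tau(b_0)$. Solve
$$b'(\theta)=b\,\big(\cot\theta+\tau(b)\big),\qquad b(\theta_0)=b_0.$$
At every critical point, $b''=-b/\sin^2\theta<0$. So $\theta_0$ is the only critical point, and the solution exists on $(0,\pi)$ with $0<b\le b_0$.

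The quotient $y=b/\sin\theta$ solves the regular equation $y'=y\,\tau(y\sin\theta)$. Hence $b$ is smooth in $(\theta,b_0)\in[0,\pi]\times[0,b_*)$. It vanishes at $\theta=0,\pi$, and vanishes identically when $b_0=0$. Define the smooth function
$$\mathsf R(\theta)=a(b)+\frac{b\,\tau(b)+mb\cot\theta}M.$$
By (8), (10) and (11),
$$M\mathsf R'=-mb\,\big[1+\tau^2+\sigma\tau+\sigma\cot\theta\big]=-M\sigma\mathsf R.$$
Since $\mathsf R(\pi/2)>0$, it follows that $\mathsf R>0$ on $[0,\pi]$. Also $b'+(m-1)b\cot\theta=M(\mathsf R-a)$. With (13), this gives
$$\big(\mathsf R^Mb\sin^{m-1}\theta\big)'=M\big(\mathsf R^N-\mathsf R^MF(1,\sigma)\big)\sin^{m-1}\theta.\tag{20}$$

Regard $\theta$ as the polar angle on $\mathbb S^m$, and put
$$P=\int\mathsf R^MF(1,\sigma)\,d\omega,\qquad W=\int\mathsf R^N\,d\omega.$$
Integrating (20) gives $P=W$. Let $\varphi=\partial_{b_0}\log\mathsf R$, so that $\partial_{b_0}\sigma=-\varphi'$. By (13), (20) and integration by parts,
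$$\partial_{b_0}P=\int\mathsf R^M\big(MF(1,\sigma)\varphi-b\varphi'\big)\,d\omega=M\int\mathsf R^N\varphi\,d\omega=\frac MN\,\partial_{b_0}W.$$
Since $P=W$ and $M\ne N$, both are independent of $b_0$. Letting $b_0\to0$ shows that $P=W=1$.

Now choose $b_0$ with $\sqrt\kappa\,\sigma(b_0)=Y_0$. Then $\sqrt\kappa\,\sigma(b(\theta))$ has range exactly $[0,Y_0]$, so
$$\widetilde P:=\int\mathsf R^M\,\widetilde{\mathcal N}(1,\sqrt\kappa\sigma)\,d\omega<1.$$
Suppose (7) held for $\widetilde{\mathcal N}$ along a sequence $p\downarrow1$. Test it with $f=\zeta(r/\mathsf R)$, where $\zeta$ is Lipschitz and nonincreasing with bounded support. Since $K_p\to N^{M/N}$, we get
$$N^{M/N}\|f\|_{N/M}\le\widetilde P\int_0^\infty|\zeta'|\,r^M\,dr.$$
Letting $\zeta$ approach the indicator of $[0,1]$ gives $1=W^{M/N}\le\widetilde P$, a contradiction. ∎

## 7. Stability: the inequality in Theorem 3

We use three auxiliary facts.

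**(R) Radial stability.** For $1<p<n<N$ and radial $f\ne0$ of finite energy,
$$\frac{\|f'\|_p}{\|f\|_q}-K_p\ge c\inf_{U\in\mathcal M}\Big(\frac{\|(f-U)'\|_p}{\|f'\|_p}\Big)^{\max\{2,p\}}.$$
This is the main theorem of [DT] for any fixed $h<(n-p)/p$, restricted to radial functions in $\mathcal D$ and transformed as in Section 2.

**(L) A Lorentz norm.** Put $[\varphi]=\|\varphi^*/r\|_p$. This is a multiple of the $L^{q,p}(\mu)$ norm. By the Hardy–Littlewood inequality, $\|\varphi/\tilde\rho\|_p\le[\varphi]$ for every measure-preserving $\tilde\rho:\mathcal C\to(0,\infty)$. Equality holds for some $\tilde\rho$ if $\varphi$ has compact support. By the Lorentz–Shimogaki theorem, $[\varphi_1^*-\varphi_2^*]\le[\varphi_1-\varphi_2]$. See [BS] for these facts. Hardy's inequality and (19) give $[\varphi]\le C\|D\varphi\|_p$ on $\mathcal D$.

**(E) Interpolation.** For every $t>0$ and compactly supported Lipschitz $\varphi$,
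$$[\varphi]\le t\|D\varphi\|_p+C_t\|\varphi/r\|_p.$$
To prove this, fix $d\in(n,N)$ and let $\Omega=\{1<r<2\}$. Since $d<N$, the norms $\|1/\tilde\rho\|_{L^d(\Omega)}$ are bounded uniformly over measure-preserving $\tilde\rho$. Since $d>n$, the embedding $W^{1,p}(\Omega)\subset L^{dp/(d-p)}(\Omega)$ is compact. Hölder's inequality and Ehrling's lemma give
$$\int_\Omega|\varphi/\tilde\rho|^p\,d\mu\le t^p\int_\Omega|D\varphi|^p\,d\mu+C_t^p\int_\Omega|\varphi/r|^p\,d\mu.$$
By dilation, the same holds on every dyadic annulus. Summing over the annuli and maximizing over $\tilde\rho$ proves (E).

Now let $f\in C_c^\infty(\mathcal C)$ satisfy $\|Df\|_p=1$. Put $\delta=1-K_p\|f\|_q$ and $e=\delta^{1/\alpha}$. We seek $U\in\mathcal M$ with $\|D(f-U)\|_p\le Ce$. Since $0\in\mathcal M$, we may assume that $\delta$ is small.

**Step 1: the sign.** We use the usual splitting into positive and negative parts. Changing the sign of $f$ if necessary, assume $x=\|Df_-\|_p^p\le\frac12$. Then
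$$(1-\delta)^q\le(1-x)^{q/p}+x^{q/p}\le1-(1-2^{1-q/p})x.$$
So $\|Df_-\|_p\le Ce$, and it suffices to approximate $g=|f|$.

**Step 2: the length of the gradient.** Take $\rho$ and $\phi$ from Section 5. Since $F[g]\le|Dg|$, (19) gives $1-\delta\le\|\phi\|_p\le1$. By (18) and Hölder's inequality, $\|(|Dg|+\phi)/2\|_p\ge\|\phi\|_p\ge1-\delta$. The modulus of convexity of $L^p$ has power $\max\{2,p\}$. Using this and (R), we find $U\in\mathcal M$ such that
$$\big\||Dg|-\phi\big\|_p\le Ce,\qquad \|\phi+U'(\rho)\|_p=\|(g^*-U)'\|_p\le Ce.\tag{21}$$

**Step 3: the direction of the gradient.** Let $j=2$ if $\lambda<1$ and $j=4$ if $\lambda=1$. Where $Dg\neq0$, define $z\in[0,3]$ by
$$z|Dg|=\lambda^{-1}|Tg|+g_r+|Dg|.$$
We claim that $F[g]\le(1-cz^j)|Dg|$. Where $g_r\le0$, we have $z\le2\lambda^{-1}|Tg|/|Dg|$, and the pointwise bounds in the proof of (5) apply. Where $g_r>0$, (14) gives $F[g]\le b_*\kappa^{-1/2}|Dg|$, and $b_*<\sqrt\kappa$. This proves the claim.

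By (19), $\int z^j|Dg|^p\,d\mu\le C\delta$. We use boundedness of $z$ if $p\ge j$, and Jensen's inequality if $p<j$, to obtain $\|z|Dg|\|_p\le Ce$. With (21), this gives
$$\|Tg\|_p+\|(g_r)_+\|_p+\|g_r-U'(\rho)\|_p\le Ce.\tag{22}$$

**Step 4: replacing $\rho$ by $r$.** Let $X=\|D(g-U)\|_p$. The function $U$ is monotone and satisfies $|U''|\le C|U'|/r$, uniformly on $\mathcal M$. Hence
$$|U'(\rho)-U'(r)|\le C\,|U(\rho)-U(r)|\,\big(\rho^{-1}+r^{-1}\big).$$
Also $[U(\rho)-g]=[U-g^*]\le Ce$. So (22) and (L) give
$$X\le Ce+C\,[g-U].\tag{23}$$

Let $\bar g(r)$ be the spherical mean of $g$, and let $g_0(r)=\int_r^\infty(\bar g')_-$. Then $g_0=g_0^*$. Moreover $\|(g_0-\bar g)'\|_p\le\|(g_r)_+\|_p\le Ce$. By (L),
$$[g-U]\le[g-g_0]+[g_0-g^*]+[g^*-U]\le2[g-g_0]+Ce\le2[g-\bar g]+Ce.$$
The Poincaré inequality on $\mathbb S^m$ gives $\|(g-\bar g)/r\|_p\le C\|Tg\|_p\le Ce$. Since $U$ is radial, $\|D(g-\bar g)\|_p\le2X$. Thus (E) and (23) give $X\le CtX+C_te$. Taking $t$ small yields $X\le Ce$. The general case follows by density. ∎

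## 8. Optimality of the powers

Fix $p\in(1,N)$ and write $U=U_0$. We test with approximate translates of $U$ (compare [LW] for $p=2$).

Choose a smooth $\chi$ with $\chi=0$ on $[0,2]$, $\chi=1$ on $[6,\infty)$ and $0\le\chi'\le\frac12$. For small $t>0$, define $f_t$ by
$$f_t\big(\rho+t\chi(\rho/t)\omega_1,\ \omega\big)=U(\rho).$$

First take $\lambda=1$. For $\rho\ge6t$ put $z=t/\rho$. Then
$$|Df_t|^p\,d\mu=|U'|^p\rho^M(1+z\omega_1)^M\Big(1+\frac{\kappa z^2|\nabla_\omega\omega_1|^2}{(1+z\omega_1)^2}\Big)^{p/2}d\rho\,d\omega,$$
$$\mu\{f_t>U(\rho)\}=\frac{\rho^N}N\int(1+z\omega_1)^N\,d\omega.$$
Both angular averages are even in $z$. Also $\int\omega_1^2\,d\omega=1/n$ and $\kappa\int|\nabla_\omega\omega_1|^2d\omega=M/n$.

Near $0$ we have $|U'|\asymp\rho^{p'-1}$, and $N+p'>p+p'\ge4$. So the region $\rho<6t$ produces errors $O(t^{N+p'})=o(t^4)$, and the $O(z^4)$ terms integrate to $O(t^4)$. Using the layer-cake formula for the $L^q$ norm, we obtain
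$$\|Df_t\|_p^p=\|U'\|_p^p+\frac{M(M-1+p)\,t^2}{2n}\int_0^\infty|U'|^p\rho^{M-2}\,d\rho+O(t^4),$$
$$\|f_t\|_q^q=\|U\|_q^q+\frac{Mt^2}{2n}\int_0^\infty(-U^q)'\rho^{M-1}\,d\rho+O(t^4).$$

The Euler–Lagrange equation of $U$ is $(\rho^M|U'|^{p-1})'=\|U'\|_p^p\|U\|_q^{-q}\rho^MU^{q-1}$. Multiplying it by $|U'|/\rho$ and integrating gives
$$\frac{M-1+p}{p\,\|U'\|_p^p}\int_0^\infty|U'|^p\rho^{M-2}\,d\rho=\frac1{q\,\|U\|_q^q}\int_0^\infty(-U^q)'\rho^{M-1}\,d\rho.$$
So the $t^2$ terms cancel in the quotient, and $\|Df_t\|_p/\|f_t\|_q=K_p+O(t^4)$.

For $\lambda<1$, the same computation gives the quotient $K_p+O(t^2)$. On a fixed set of positive measure, $|Tf_t|\asymp t$ and $|\partial_rf_t|\asymp1$. Hence the powers of $s$ in (5) cannot be lowered. Since $\mathcal M$ consists of radial functions, the distance from $f_t$ to $\mathcal M$ is at least $ct$. So the exponent in Theorem 3 must be at least $2$ if $\lambda<1$, and at least $4$ if $\lambda=1$.

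For $1<\lambda<2$, the quotient of $f_t$ is at most $K_p-c(\lambda-1)t^2+Ct^4$. Taking $t^2$ to be a small multiple of $\lambda-1$ gives $1-S/S_{\rm rad}\ge c(\lambda-1)^2$. Together with (6), this completes the proof of Corollary 2.

It remains to show that the exponent in Theorem 3 must be at least $p$. We add a small bump, in the spirit of [FZ]. Take a nonradial $\varphi\in C_c^\infty(\mathcal C)$, and let
$$f=U+t\,j^{(N-p)/p}\varphi(jr,\omega).$$
As $j\to\infty$,
$$\|Df\|_p^p\to\|U'\|_p^p+t^p\|D\varphi\|_p^p,\qquad \|f\|_q^q\to\|U\|_q^q+t^q\|\varphi\|_q^q.$$
So the limiting deficit is $O(t^p)$, while the distance to $\mathcal M$ is at least $t\|T\varphi\|_p$. This completes the proof of Theorem 3. ∎

## References

[ABCMP] A. Alvino, F. Brock, F. Chiacchio, A. Mercaldo, M. R. Posteraro, *Some isoperimetric inequalities on $\mathbb R^N$ with respect to weights $|x|^\alpha$*, J. Math. Anal. Appl. 451 (2017).

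[B] G. A. Bliss, *An integral inequality*, J. London Math. Soc. 5 (1930).

[BS] C. Bennett, R. Sharpley, *Interpolation of Operators*, Academic Press, 1988, Chapters 2–4.

[CM] P. Caldiroli, R. Musina, *Symmetry breaking of extremals for the Caffarelli–Kohn–Nirenberg inequalities in a non-Hilbertian setting*, Milan J. Math. 81 (2013).

[DEL] J. Dolbeault, M. J. Esteban, M. Loss, *Rigidity versus symmetry breaking via nonlinear flows on cylinders and Euclidean spaces*, Invent. Math. 206 (2016).

[DT] S. Deng, X. Tian, *Gradient stability of Caffarelli–Kohn–Nirenberg inequality involving weighted $p$-Laplace*, arXiv:2401.04129. For $h=(n-p)/p$, see arXiv:2301.07442.

[FLZ] S. Fan, G.-D. Li, J. Zhang, *Symmetry and symmetry breaking for the general-$p$ Caffarelli–Kohn–Nirenberg inequality*, arXiv:2611.38792.

[FP] R. L. Frank, J. W. Peteranderl, *Degenerate stability of the Caffarelli–Kohn–Nirenberg inequality along the Felli–Schneider curve*, arXiv:2308.07917.

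[FS] V. Felli, M. Schneider, *Perturbation results of critical elliptic equations of Caffarelli–Kohn–Nirenberg type*, J. Differential Equations 191 (2003).

[FZ] A. Figalli, Y. R.-Y. Zhang, *Sharp gradient stability for the Sobolev inequality*, Duke Math. J. 171 (2022).

[HT] S. Habibi, F. Takahashi, *Applications of $p$-harmonic transplantation for functional inequalities involving a Finsler norm*, arXiv:2111.11666.

[I] N. Ioku, *Attainability of the best Sobolev constant in a ball*, Math. Ann. 375 (2019); arXiv:1807.00127.

[LW] H. Li, J. Wei, *Sharp dimensional dependence of the stability constants in the Caffarelli–Kohn–Nirenberg inequality*, arXiv:2610.41474.

[R] M. Ritoré, *A proof by calibration of an isoperimetric inequality in the Heisenberg group $\mathbb H^n$*, Calc. Var. Partial Differential Equations 44 (2012).

[S] M. Sano, *Minimization problem associated with an improved Hardy–Sobolev type inequality*, arXiv:1908.03915.

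[ST] M. Sano, F. Takahashi, *Critical Hardy inequality on the half-space via the harmonic transplantation*, arXiv:2201.01593.

[WW] J. Wei, Y. Wu, *On the stability of the Caffarelli–Kohn–Nirenberg inequality*, Math. Ann. 384 (2022).

[ZZ] Y. Zhou, W. Zou, *The stability on the Caffarelli–Kohn–Nirenberg and Hardy-type inequalities and beyond*, arXiv:2312.15735.
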